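\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\upshape(\roman*)},leftmargin=2pc}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\T}{\mathcal T}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\NS}{\subseteq_{\mathsf{NS}}}
\newcommand{\TV}{\subseteq_{\mathrm{TV}}}
\newcommand{\emb}{\sqsubseteq^\kappa_T}
\newcommand{\biemb}{\approx^\kappa_T}
\newcommand{\On}{\mathsf{On}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\tp}{tp}
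\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[A Main Gap for embeddability]{A Main Gap for the classification of uncountable models up to bi-embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be a successor cardinal above $\beth_{\omega_1}$. We prove a dichotomy for elementary embeddability between the $\kappa$-sized models of a countable complete theory $T$. If $T$ is classifiable, and either $T$ is shallow or there is an $\omega$-Erd\H os cardinal below $\kappa$, then not even equality on $\pre\kappa2$ Borel reduces to bi-embeddability. For every other theory, inclusion modulo the non-stationary ideal Borel reduces to embeddability, which is therefore a complete analytic quasi-order if $V=L$. Completeness holds in $\ZFC$ for all theories with the independence property and all superstable theories with DOP or OTOP, but it cannot be proved in $\ZFC$ for all non-classifiable theories. We apply these results to questions of Calderoni, Mildenberger and Motto Ros on trees.
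\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility gives an exact meaning to the claim that a class of structures cannot be classified. The strongest such claim is completeness: every analytic quasi-order, or equivalence relation, reduces to the one under consideration. Louveau and Rosendal~\cite{LR} proved that embeddability between countable graphs is complete. In generalized descriptive set theory the same problem is posed for structures of size $\kappa$, where $\kappa^{<\kappa}=\kappa>\omega$. Motto Ros~\cite{MR} obtained completeness for weakly compact $\kappa$. Calderoni, Mildenberger and Motto Ros~\cite{CMM} obtained it for every such $\kappa$, for graphs, generalized trees and groups, and Calderoni~\cite{Cal} added torsion-free abelian groups.

Those theorems concern particular classes. The programme of Friedman, Hyttinen and Kulikov~\cite{FHK} is to read the complexity of the models of an \emph{arbitrary} theory from its place in Shelah's classification~\cite{Sh}. For isomorphism, this has produced several counterparts of Shelah's Main Gap~\cite{FHK,HKM17,HKM,Mor}. For embeddability, the closest work we know is that of Hyttinen, Kulikov and Moreno~\cite{HKM}. They consider the quasi-order $\NS$ on the subsets of $S^\kappa_\omega=\{\delta<\kappa\mid\cf\delta=\omega\}$, where $E\NS E'$ means that $E\setminus E'$ is non-stationary. They prove that it is complete if $V=L$ (see~\cite{FMR} for other models of this). They also show that embeddability of dense linear orders is complete for most $\kappa$ in $L$, and for weakly ineffable $\kappa$.

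Here we treat all countable complete theories $T$ with infinite models. Let $\emb$ be the relation of elementary embeddability on the models of $T$ with domain $\kappa$, and let $\biemb$ be the associated equivalence relation. For model complete $T$ these are ordinary embeddability and bi-embeddability. Recall that $T$ is \emph{classifiable} if it is superstable and has neither the dimensional order property (DOP) nor the omitting types order property (OTOP), and that classifiable theories are either \emph{shallow} or \emph{deep}. Let $\kappa(\omega)$ be the first $\omega$-Erd\H os cardinal, with $\kappa(\omega)=\infty$ if there is none. We call $T$ \emph{$\kappa$-tame} if it is classifiable, and either it is shallow or $\kappa(\omega)<\kappa$.

\begin{maintheorem}
Let $\kappa>\beth_{\omega_1}$ be a successor cardinal with $\kappa^{<\kappa}=\kappa$, and let $T$ be a countable complete theory with infinite models.
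\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $T$ is $\kappa$-tame, then $\emb$ has no antichain of size $\kappa$, and equality on $\pre\kappa2$ is not Borel reducible to $\biemb$.
\item If $T$ is not $\kappa$-tame, then $\NS$ is Borel reducible to $\emb$.
\item If $T$ has the independence property, or is superstable and not classifiable, then $\emb$ is a complete analytic quasi-order.
\end{enumerate}
In particular, if $V=L$, then $\emb$ is complete if and only if $\biemb$ is complete, if and only if $T$ is not $\kappa$-tame.
\end{maintheorem}

Parts (1)--(3) are theorems of $\ZFC$. Part (3) covers, for example, atomless Boolean algebras, pseudofinite fields, completions of arithmetic, and differentially closed fields of characteristic $0$. Together with (1), it shows that for $\kappa>\kappa(\omega)$ a superstable theory has a complete embeddability relation exactly when it is not classifiable. Below $\kappa(\omega)$ the dividing line moves: in $L$, deep classifiable theories have a complete embeddability relation, although their isomorphism relation is $\boldsymbol\Delta^1_1$ by~\cite{FHK}. The hypothesis $V=L$ cannot simply be dropped from the last sentence of the Main Theorem, either for stable unsuperstable theories or for deep ones (Theorem~\ref{thm:indep}).

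That $\kappa$ is a successor is used only for deep classifiable theories in (2). For theories with the independence property in (3), and for unsuperstable theories in (2), we need only $\kappa^{<\kappa}=\kappa>\omega$.

The cardinal $\kappa(\omega)$ entered this subject with Shelah's work on labelled trees~\cite{Sh110} and on the number of pairwise non-embeddable models~\cite{Sh133,Sh200}. The bound on antichains in (1) is essentially his, and we include a direct proof. Large antichains, however, do not yield reductions of quasi-orders, and the main difficulty in (2) and (3) is that an elementary embedding need not respect the structure we have coded into a model. We deal with it as follows.
\begin{itemize}[leftmargin=2pc]
\item In Section~\ref{sec:ladders} we code an analytic quasi-order into graphs, in a way that survives the replacement of vertices by finite tuples. We start from a variant of the normal forms of~\cite{LR,MR,CMM}. The use of traces on ladders is reminiscent of the invariants of Kojman and Shelah~\cite{KS}.
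\item In Section~\ref{sec:completeness} we prove (3). The hardest case is OTOP, because an omitted type may become realized after an embedding. We use uncountably many types of minimal rank and Shelah's stable systems. A minimal rank failure of isolation is also exploited in~\cite[\S3]{HHL}.
\item In Section~\ref{sec:NS} we prove (2), using Shelah's indiscernible trees and the method of quasi-isomorphisms~\cite{Sh,HM}. For deep theories we introduce an ordinal invariant which forces embeddings to preserve the levels of a tree of models.
\end{itemize}
Part (1) is proved in Section~\ref{sec:tame}. Section~\ref{sec:questions} contains the independence result and the applications to trees. There we answer \cite[Question 8.4]{CMM} on set-theoretical trees and, for the cardinals of the Main Theorem, determine when embeddability of combinatorial trees is complete in $L$ (cf.\ \cite[Question 8.3]{CMM}).

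\section{Preliminaries and basic notions}

\subsection{Reducibility and trees}
Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. Thus $\kappa$ is regular and at least $\cont=2^{\aleph_0}$. Borel means $\kappa^+$-Borel for the bounded topology. Analytic sets, Borel reducibility $\leq_B$ and completeness are as in~\cite[Section 2]{CMM}. To prove completeness it suffices to reduce the analytic quasi-orders on $\pre\kappa2$, and these are projections of bodies of trees. We write $S^\kappa_\mu=\{\delta<\kappa\mid\cf\delta=\mu\}$, and $\chi$ always denotes a large enough regular cardinal.

An \emph{$\omega$-tree} is a rooted tree in which each node $s$ has a finite number $|s|$ of predecessors. We write $s^-$ for the parent of $s$ and $\deg s$ for the number of its children. A \emph{homomorphism} of $\omega$-trees preserves the root and the child relation. An \emph{embedding} of $\omega$-trees is an injective homomorphism.

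\subsection{Superstable theories}
For the rest of this section $T$ is countable and superstable. We work in a monster model, take algebraic closures in $T^{\mathrm{eq}}$, and write $A\ind CB$ for independence and $AB$ for $A\cup B$. The forking calculus is used freely; see~\cite{Sh,Pil}. Every complete type contains a formula of the same rank $R^\infty$, and an extension forks exactly when this rank drops. Given a family which is independent over $A$ and a set $B$, one can remove at most $|B|+\aleph_0$ members, and finitely many if $B$ is finite, so that the union of the others is independent from $B$ over $A$.

An \emph{a-model} is a model realizing all strong types over its finite subsets. A type over $A$ is \emph{a-isolated} if it is implied by a strong type over a finite subset of $A$.

\begin{fact}[{\cite[Chapters IV, V, X]{Sh}}]\label{fact:a}\
\begin{enumerate}
\item Inside an a-model containing $A$, a maximal construction over $A$ by a-isolated types yields an a-prime model over $A$. Such a model realizes only a-isolated types over $A$, and contains no uncountable set indiscernible over $A$.
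\item If $M$ is an a-model, the a-prime model over $Ma$ is dominated by $a$ over $M$.
\item If a stationary type over $B$ is orthogonal to $A\subseteq B$, and $C\ind AB$, then it is orthogonal to $AC$.
\end{enumerate}
\end{fact}

A type $p\in S(A)$ is \emph{$\ell$-isolated} if for each $\varphi(x,y)$ some formula in $p$ implies the $\varphi$-part of $p$. A set is \emph{$\ell$-atomic} over $A$ if its finite tuples have $\ell$-isolated types over $A$. We write $A\TV B$ if $A\subseteq B$ and every formula over $A$ with a solution in $B$ has one in $A$.

\begin{fact}[{\cite[Chapters IV, XII]{Sh}}]\label{fact:l}\
\begin{enumerate}
\item The $\ell$-isolated types over any set $A$ are dense, and $A$ is contained in a model of size $|A|+\aleph_0$ which is $\ell$-atomic over $A$.
\item If $B$ is $\ell$-atomic over $A$ and $C$ is $\ell$-atomic over $AB$, then $BC$ is $\ell$-atomic over $A$.
\item If $A\TV B$ and $C$ is $\ell$-atomic over $A$, then $C$ is $\ell$-atomic over $B$ and $C\ind AB$.
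\item If $\tp(c/A)$ is $\ell$-isolated and does not fork over a model $M\subseteq A$, then $c\in M$.
\end{enumerate}
\end{fact}

A \emph{triple} is a sequence $(A_0,A_1,A_2)$ with $A_0\subseteq A_1\cap A_2$ and $A_1\ind{A_0}A_2$. A triple $(B_0,B_1,B_2)$ \emph{extends} it if $A_i\subseteq B_i$ for each $i$ and $B_0\ind{A_0}A_1A_2$. Every triple extends to a triple of a-models. A set $C$ is \emph{V-dominated} by $(A_0,A_1,A_2)$ if $C\ind{A_1A_2}B_1B_2$ for every extension $(B_0,B_1,B_2)$. A \emph{pair} is the union $M_1M_2$ of a triple of models.

\begin{fact}\label{fact:V}\
\begin{enumerate}
\item A finite tuple is V-dominated by a triple of a-models if and only if its type over their union is a-isolated \textup{(see \cite[Fact 2.4]{LU})}.
\item If $T$ has DOP, then for some triple of a-models of size at most $\cont$, the a-prime model over $M_1M_2$ contains an infinite set indiscernible over $M_1M_2$. If $T$ does not have DOP, then for every triple of a-models, every regular type over the a-prime model over $M_1M_2$ is non-orthogonal to $M_1$ or to $M_2$ \textup{\cite[X.2]{Sh}}.
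\item If $T$ has OTOP but not DOP, then some $\ell$-isolated type over some pair is not isolated \textup{(see \cite[Fact A.31]{BHHL})}.
\item If $N\subsetneq N'$ are models, some element of $N'\setminus N$ has a regular type over $N$. If this type is non-orthogonal to an a-model $M\subseteq N$, then there is $c\in N'\setminus N$ with $c\ind MN$ \textup{(\cite{SB}, \cite[Chapter 8, \S3]{Pil})}.
\end{enumerate}
\end{fact}

\subsection{Stable systems}
A \emph{complex} is a nonempty family $K$ of finite sets closed under subsets. Let $(N_s)_{s\in K}$ be models with $N_s\subseteq N_t$ whenever $s\subseteq t$. Put $N(J)=\bigcup_{s\in J}N_s$ for $J\subseteq K$, and let $\partial s$ be the set of proper subsets of $s$. The system is \emph{stable} if $N_s\ind{N(\partial s)}N(\{t\in K\mid s\not\subseteq t\})$ for all $s\neq\emptyset$.

\begin{fact}[{\cite[XII.2]{Sh}}]\label{fact:sys}\
\begin{enumerate}
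\item A system is stable if, for some well-order of $K$ extending inclusion, each $N_s$ is independent over $N(\partial s)$ from the earlier models.
\item In a stable system, $N(J)\ind{N(J\cap J')}N(J')$ for all subcomplexes $J,J'$.
\item In a stable system, $N(J)\TV N(K)$ for every subcomplex $J$ which contains all $s\in K$ with $s\subseteq\bigcup J$.
\end{enumerate}
\end{fact}

If $A\TV B$, every type over $A$ has a unique non-forking extension to $B$. So (iii) shows that the type of a stable system is determined by the types $\tp(N_s/N(\partial s))$. It also gives $M_1M_2\TV M_1'M_2'$ when one triple of models extends another: put $M_1,M_2,M_0'$ on three vertices and $M_1',M_2'$ on two edges. Hence a set which is $\ell$-atomic over a pair is V-dominated by the corresponding triple.

\subsection{Borel families}
A family $(A_y)_{y\in\pre\kappa2}$ of $\kappa$-sized subsets of a fixed set of size $\kappa$ is \emph{Borel} if $\{y\mid c\in A_y\}$ is Borel for each $c$. The next lemma shows that all the reductions in this paper are Borel, and we shall not repeat this point.

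\begin{lemma}\label{lem:borel}
For a Borel family of substructures of a fixed structure, there is a Borel map sending $y$ to a copy of $A_y$ with domain $\kappa$. For a Borel family of subsets of the monster model of a superstable theory, there is a Borel family of models $M_y$ with $M_y$ a-prime over $A_y$.
\end{lemma}

\begin{proof}
Order the fixed structure in type $\kappa$. Whether $c$ is the $\alpha$-th element of $A_y$ depends only on the trace of $A_y$ on a set of size ${<}\kappa$. There are at most $\kappa$ such traces, so this is a Borel condition, and the first claim follows.

For the second, order in type $\kappa$ an a-model of size $\kappa$ containing every $A_y$. Starting from $A_y$, add at each stage $\alpha<\kappa$ the least new element whose type over the current set is a-isolated, if there is one. The definition of a-isolation needs only quantifiers over finite subsets of the current set. So ``$c$ is added at stage $\alpha$'' is Borel, by induction on $\alpha$. An element a-isolated over the final set is a-isolated at all late stages, so it has been added. Thus the construction is maximal, and Fact~\ref{fact:a}(i) applies.
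\end{proof}

\section{Ladders}\label{sec:ladders}

Fix an analytic quasi-order $R$ on $\pre\kappa2$, and a tree $W$ on $2\times2\times\kappa$ whose body projects onto $R$. Let $\T$ be the set of finite sequences
\[
t=(u_0,w_1,u_1,\dots,w_n,u_n),\qquad n<\omega,
\]
whose entries have a common length $\alpha<\kappa$, with $u_i\in\pre\alpha2$ and $(u_{i-1},u_i,w_i)\in W$. We call $\alpha$ the \emph{height} of the node $t$, and $\lab(t)=u_0$ its \emph{label}. For $\gamma\leq\alpha$, let $t\rest\gamma$ be obtained by restricting all entries, and order $\T$ by declaring $t\rest\gamma\leq t$. For $y\in\pre\kappa2$, let $\T_y$ consist of the nodes whose last entry is an initial segment of $y$. Taking $n=0$, we regard each $x\rest\alpha$ as a node of $\T_x$.

\begin{lemma}\label{lem:nf}
If $x\mathrel Ry$, there is a label-preserving order embedding of $\T_x$ into $\T_y$. If $x$ is the union of the labels of a chain of size $\kappa$ in $\T_y$, then $x\mathrel Ry$.
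\end{lemma}

\begin{proof}
Given $(x,y,\xi)\in[W]$, append $\xi\rest\alpha,y\rest\alpha$ to each node of height $\alpha$. Given a chain of size $\kappa$, the unions of its entries show that $x=x_0\mathrel Rx_1\mathrel R\dots\mathrel Rx_n=y$ for some $x_0,\dots,x_n$.
\end{proof}

Now fix an infinite regular $\mu<\kappa$, a nonempty set $\Gamma$ of at most $\mu$ colours, and pairwise disjoint stationary sets $S_u\subseteq S^\kappa_\mu$ for $u\in\pre{<\kappa}2$.

\begin{definition}
A \emph{ladder} is a strictly increasing sequence $\bar t=(t_i)_{i<\mu}$ in $\T$ such that the supremum of its heights lies in $S_u$ for some $u\subseteq\lab(t_0)$.

The bipartite graph $G$ has two kinds of vertices. Its \emph{points} are the nodes of $\T$. Its \emph{lines} are the triples $(\bar t,c,j)$, where $\bar t$ is a ladder, $c\colon\mu\to\Gamma$, and $j<\kappa$. Such a line is joined to each $t_i$ by an edge of colour $c(i)$, and there are no other edges. The subgraph $G_y$ consists of the points and lines coming from $\T_y$.
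\end{definition}

An \emph{ordered graph} is a bipartite graph with named sides, edges coloured by $\Gamma$, and a linear order on its vertices. Make $G\times\kappa$ an ordered graph by pulling back sides, edges and colours from $G$ and choosing any order of type $\kappa$. Let $I_y=G_y\times\kappa$. The families $(G_y)$ and $(I_y)$ are Borel.

If $x\mathrel Ry$, Lemma~\ref{lem:nf} gives an embedding $h\colon G_x\to G_y$. Then $I_x$ embeds into $I_y$ as an ordered graph: recursively send $(v,j)$ to an element of $\{h(v)\}\times\kappa$ above all earlier values. The next lemma is our tool for the converse.

\begin{lemma}\label{lem:ladder}
Suppose that $x\mathrel Ry$ fails. Let $X\subseteq\kappa$ be unbounded, and let $D_\alpha$ $(\alpha\in X)$ be pairwise disjoint finite subsets of $\T_y$. Then there is an increasing sequence $(\alpha_i)_{i<\mu}$ in $X$ such that $(x\rest\alpha_i)_{i<\mu}$ is a ladder, and every ladder in $\T_y$ meets $D_{\alpha_i}$ for fewer than $\mu$ indices $i$.
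\end{lemma}

\begin{proof}
Shrinking $X$, assume that $D_\alpha=\{t^\alpha_k\mid k<n\}$ for a fixed $n$, and that for each $k$ the set $\{t_k^\alpha\mid\alpha\in X\}$ is
\begin{enumerate}[label=(\alph*)]
\item an antichain, or
\item a chain, or
\item a set containing no chain and no antichain of size $\kappa$.
\end{enumerate}
In cases (b) and (c) we may also assume that the height of $t^\alpha_k$ strictly increases with $\alpha$. In case (b), the union $x_k$ of the labels differs from $x$ by Lemma~\ref{lem:nf}. Choose an initial segment $u$ of $x$ which is not an initial segment of any of these $x_k$.

Let $K$ be the set of coordinates of type (c). Call $\alpha,\beta\in X$ \emph{apart} if $t_k^\alpha$ and $t_k^\beta$ are incomparable for every $k\in K$. We claim that every unbounded $Y\subseteq X$ has $n+1$ pairwise apart elements. Let $\mathcal U$ be a uniform ultrafilter on $Y$. For $k\in K$, the nodes $t_k^\beta$ lying below $t_k^\alpha$ for $\mathcal U$-almost all $\alpha$ form a chain, so there are fewer than $\kappa$ of them. Hence every large $\beta\in Y$ is apart from almost all $\alpha$, and the $n+1$ elements can be chosen successively.

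Take $\fN\prec H(\chi)$ containing all these objects, with $\delta=\fN\cap\kappa\in S_u$. Fix $\alpha^*\in X\setminus\delta$ and put $t^*_k=t_k^{\alpha^*}$. For $k\in K$ the node $t^*_k$ has height at least $\delta$. Let $\gamma<\delta$. By (c), there are fewer than $\kappa$ nodes of the form $t^\alpha_k\rest\gamma$, so they all belong to $\fN$. Therefore
\[
Y_\gamma=\{\alpha\in X\setminus\gamma\mid t_k^*\rest\gamma\leq t^\alpha_k\text{ for all }k\in K\}
\]
belongs to $\fN$. It is unbounded because it contains $\alpha^*$, so it has $n+1$ pairwise apart elements in $\fN$. For each $k\in K$, at most one of them satisfies $t^\alpha_k\leq t^*_k$. Thus some $\alpha\in Y_\gamma\cap\delta$ has $t_k^\alpha\not\leq t_k^*$ for all $k\in K$.

Since $\cf\delta=\mu$, we can recursively choose such an $\alpha_i\in Y_{\gamma_i}\cap\delta$ for each $i<\mu$, with the $\gamma_i$ cofinal in $\delta$. We take $\gamma_i$ above the length of $u$, above all $\alpha_j$ with $j<i$, and above the heights of the nodes in these $D_{\alpha_j}$. Then $(x\rest\alpha_i)_{i<\mu}$ is a ladder. For $k\in K$ and $j<i$, the node $t_k^{\alpha_i}$ extends $t_k^*\rest\gamma_i$, while $t_k^{\alpha_j}$ has height below $\gamma_i$ and is not below $t^*_k$. So the $\alpha_i$ are pairwise apart.

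Suppose that a ladder $\bar t$ in $\T_y$ meets $\mu$ many $D_{\alpha_i}$. Then it contains $\mu$ many $t_k^{\alpha_i}$ for a single $k$, which must be of type (b). These nodes are cofinal in $\bar t$, and their heights are cofinal in $\delta\in S_u$. The sets $S_{u'}$ being disjoint, we get $u\subseteq\lab(t_0)\subseteq x_k$. This contradicts the choice of $u$.
\end{proof}

\begin{corollary}\label{cor:types}
Suppose that $x\mathrel Ry$ fails, and let $F_\alpha$ $(\alpha<\kappa)$ be finite subsets of $I_y$. There is a ladder $(x\rest\alpha_i)_{i<\mu}$ for which the following equivalence relation on finite tuples from $I_y$ has at most $\mu$ classes: $\bar e\sim\bar e'$ if $\bar e$ and $\bar e'$ have the same quantifier-free type over $F_{\alpha_i}$ for all large $i<\mu$.
\end{corollary}

\begin{proof}
For $\alpha$ in an unbounded set, the sets of nodes underlying the points of $F_\alpha$ form a $\Delta$-system, with root $r$ and remainders $D_\alpha$. Apply Lemma~\ref{lem:ladder}, and let $F=\bigcup_{i<\mu}F_{\alpha_i}$. The language is binary and has at most $\mu$ quantifier-free types, so it suffices to count the classes of single vertices. As $I_y$ is well-ordered, a vertex has at most $\mu$ possible positions relative to $F$. A point has a neighbour in $F$ only if its node lies on one of at most $\mu$ ladders, and then that node determines its edges to $F$. For large $i$, a line can be adjacent only to those points of $F_{\alpha_i}$ which lie over $r$. These edges are described by a partial function from $r$ to $\Gamma$.
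\end{proof}

\section{Completeness}\label{sec:completeness}

In this section we prove part (3) of the Main Theorem. We keep the notation of Section~\ref{sec:ladders}.

\subsection{The independence property}

\begin{theorem}\label{thm:IP}
If $T$ has the independence property, then $\emb$ is complete.
\end{theorem}

\begin{proof}
Take $\mu=\omega$ and a single colour. Let $\varphi$ have the independence property. By the Ne\v set\v ril--R\"odl theorem~\cite{NR} and compactness (see~\cite{Sco}), some model of a countable Skolemization of $T$ contains finite tuples $a_v$ $(v\in G\times\kappa)$ with two properties. First, the type of $(a_{v_1},\dots,a_{v_n})$ depends only on the quantifier-free type of $(v_1,\dots,v_n)$. Second, for a point $v$ and a line $w$, the formula $\varphi(a_v,a_w)$ holds exactly when $v$ and $w$ are adjacent. Let $M_y\models T$ be the reduct of the Skolem hull of $\{a_v\mid v\in I_y\}$. If $x\mathrel Ry$, an embedding $I_x\to I_y$ induces an elementary embedding $M_x\to M_y$.

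Suppose that $f\colon M_x\to M_y$ is elementary and $x\mathrel Ry$ fails. Let $b_\alpha=f(a_{(x\rest\alpha,0)})$, and choose a finite $F_\alpha\subseteq I_y$ whose tuples generate $b_\alpha$. Take $(\alpha_i)_{i<\omega}$ from Corollary~\ref{cor:types}. Each tuple $c$ in $M_y$ is given by terms evaluated at some $\bar e$ from $I_y$. These terms and the $\sim$-class of $\bar e$ determine $\{i\mid M_y\models\varphi(b_{\alpha_i},c)\}$ up to a finite set. So only countably many subsets of $\omega$ have this form. But for each infinite $Z\subseteq\omega$ the sequence $(x\rest\alpha_i)_{i\in Z}$ is a ladder, and a line $w$ over it gives $Z=\{i\mid M_y\models\varphi(b_{\alpha_i},f(a_w))\}$. This is a contradiction.
\end{proof}

\subsection{The dimensional order property}

\begin{lemma}\label{lem:DOP}
Let $T$ be superstable with DOP. There are a triple of models $(M_0,M_1,M_2)$ of size at most $\cont$, finite tuples $a\in M_1$ and $b\in M_2$, and a set $C$ of size $\aleph_1$ which is indiscernible over $M_1M_2$ and V-dominated by $(M_0,M_0a,M_0b)$.
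\end{lemma}

\begin{proof}
Take the triple and the indiscernible set of Fact~\ref{fact:V}(ii), and extend a countably infinite part of the latter to an indiscernible set $C$ of size $\aleph_1$. By Fact~\ref{fact:V}(i), $C$ is V-dominated by $(M_0,M_1,M_2)$. The average type of $C$ does not fork over some finite $C_0\subseteq C$, so $C\ind{C_0}M_1M_2$. Choose $a\in M_1$ and $b\in M_2$ with $C_0\ind{ab}M_1M_2$. Then $C\ind{M_0ab}M_1M_2$.

Let $(B_0,B_1,B_2)$ extend $(M_0,M_0a,M_0b)$. Moving it over $M_0abC$, we may assume $B_1B_2C\ind{M_0ab}M_1M_2$. By transitivity,
\[
B_0\ind{M_0}M_1M_2,\qquad M_1\ind{M_0a}B_1B_2M_2,\qquad M_2\ind{M_0b}B_1B_2M_1 .
\]
Hence $(B_0,B_1M_1,B_2M_2)$ is a triple extending $(M_0,M_1,M_2)$. So $C\ind{M_1M_2}B_1B_2$, and therefore $C\ind{M_0ab}B_1B_2$.
\end{proof}

\begin{theorem}\label{thm:DOP}
If $T$ is superstable with DOP and $\kappa>\cont$, then $\emb$ is complete.
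\end{theorem}

\begin{proof}
Take $\mu=\omega$ and a single colour. With the notation of Lemma~\ref{lem:DOP}, let $M_3\supseteq M_1M_2C$ be a model of size at most $\cont$. Form the stable system on the complex consisting of $\emptyset$ and the vertices and edges of $G$, with $M_0$ at $\emptyset$, copies of $M_1$ at points, copies of $M_2$ at lines, and compatible copies of $M_3$ at edges. For $U\subseteq G$, let $A(U)$ be the union of the models indexed by subsets of $U$. Let $M_y$ be a-prime over $A(G_y)$. If $x\mathrel Ry$, an embedding $G_x\to G_y$ induces an elementary map $A(G_x)\to A(G_y)$, and this extends to $M_x\to M_y$.

Suppose that $f\colon M_x\to M_y$ is elementary and $x\mathrel Ry$ fails. Put $A=A(G_y)$ and $Z=f(M_0)$. We shall find an uncountable subset of $M_y$ indiscernible over $A$, contrary to Fact~\ref{fact:a}(i).

Call $(Z',r)$ a \emph{base} if $Z'\supseteq Z$ and $r\subseteq G_y$ have size ${<}\kappa$ and $Z'\ind{A(r)}A$. Let $(c_\alpha)_{\alpha<\kappa}$ be finite tuples independent over $Z$. We claim that any base can be enlarged by finitely many elements to a base $(Z',r)$ with the following property. There are an unbounded $X\subseteq\kappa$ and pairwise disjoint finite sets $d_\alpha\subseteq G_y\setminus r$ such that, for $\alpha\in X$,
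\begin{equation}\label{eq:base}
c_\alpha\ind{Z'A(r\cup d_\alpha)}A\cup\{c_\beta\mid\beta<\alpha\}
\qquad\text{and}\qquad c_\alpha\ind ZZ'A(r).
\end{equation}
Indeed, the type of $c_\alpha$ over $A$, the given base and the earlier $c_\beta$ does not fork over a finite set. This involves finitely many $c_\beta$ and finitely many vertices. By Fodor's lemma and the $\Delta$-system lemma, on an unbounded set the former are constant and the latter form a $\Delta$-system, with remainders $d_\alpha$. Add these $c_\beta$ and the root to the base, and then finitely many vertices to make it a base again. Discarding fewer than $\kappa$ indices makes $d_\alpha$ disjoint from $r$ and gives the second part of~\eqref{eq:base}.

Let $a_\alpha$ be the image under $f$ of the copy of $a$ at the point $x\rest\alpha$. Apply the claim to the $a_\alpha$ and any base, obtaining $(Z_1,r_1)$, $X$ and $(d_\alpha)$. Apply Lemma~\ref{lem:ladder} to the sets of points of the $d_\alpha$, obtaining $(\alpha_i)_{i<\omega}$. There are $\kappa$ lines of $G_x$ over the ladder $(x\rest\alpha_i)_{i<\omega}$. Let $b_j$ $(j<\kappa)$ be the images of their copies of $b$. Apply the claim to the $b_j$ and $(Z_1,r_1)$, obtaining $(Z_2,r_2)$ and finite sets $e_j$.

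Choose $j$ so that $e=e_j$ misses the countable set consisting of $\bigcup_id_{\alpha_i}$ and the neighbours of its lines. Put $b'=b_j$. For all large $i$, the set $d=d_{\alpha_i}$ misses $r_2$, and by the choice of the $\alpha_i$ no edge joins $d$ to $e$. The $a_{\alpha_i}$ are independent over $AZ_1$ and $Z_2\setminus Z_1$ is finite. So we can fix such an $i$ for which $a'=a_{\alpha_i}$ also satisfies $a'\ind{AZ_1}Z_2b'$. By~\eqref{eq:base},
\begin{equation}\label{eq:aprime}
a'\ind{Z_1A(r_1\cup d)}AZ_2b' .
\end{equation}
Define
\[
B_0=Z_2A(G_y\setminus(d\cup e)),\qquad B_1=Z_2a'A(G_y\setminus e),\qquad B_2=Z_2b'A(G_y\setminus d).
\]
As no edge joins $d$ to $e$, we have $A\subseteq B_1B_2$. We check that $(B_0,B_1,B_2)$ is a triple extending $(Z,Za',Zb')$.

Since $Z_2b'\ind{A(r_2\cup e)}A$, Fact~\ref{fact:sys}(ii) gives
\begin{equation}\label{eq:U}
A(U)\ind{A(U\setminus d)}B_2\qquad\text{for all }U\subseteq G_y .
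\end{equation}
Taking $U=G_y\setminus e$ and using~\eqref{eq:aprime}, we get $B_1\ind{B_0}B_2$. Taking $U=r_1\cup d$ and using~\eqref{eq:aprime}, we get $a'\ind{Z_1A(r_1)}B_2$, and so $a'\ind ZB_2$ by~\eqref{eq:base}. Next, $Z_2\ind{A(r_2)}A$ and Fact~\ref{fact:sys}(ii) give $A(r_2\cup e)\ind{A(r_2)}B_0$. Hence $b'\ind{Z_2A(r_2)}B_0$ and then $b'\ind ZB_0$, by the two parts of~\eqref{eq:base}. Thus $a'b'\ind ZB_0$, as required.

The point $x\rest\alpha_i$ is adjacent to the $j$-th line. Let $C'\subseteq M_y$ be the image of the copy of $C$ at this edge. It is indiscernible over $\acl(Za'b')$, and $C'\ind{Za'b'}B_1B_2$ by Lemma~\ref{lem:DOP}. So $C'$ is indiscernible over $A$.
\end{proof}

\subsection{The omitting types order property}

In this subsection $T$ is superstable, and has OTOP but not DOP.

\begin{lemma}\label{lem:minimal}
Let $B$ be a pair and let $B\subseteq N\subseteq N'$, where $N,N'$ are models and $N'$ is $\ell$-atomic over $B$. Then $N=N'$.
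\end{lemma}

\begin{proof}
Suppose not. Extend the triple of $B$ to a triple of a-models, with union $B^*=M^*_1M^*_2$. Then $N'$ is $\ell$-atomic over $B^*$ and $N'\ind NB^*$. As $N$ is a model, $B^*N\TV B^*N'$. Let $P\supseteq B^*N$ be a model $\ell$-atomic over $B^*N$, and let $P'\supseteq PN'$ be a model $\ell$-atomic over $PN'$. By Fact~\ref{fact:l}, $P'$ is $\ell$-atomic over $B^*$ and $P\ind NN'$. In particular $P\neq P'$.

Let $q\in S(P)$ be a regular type realized in $P'$. It does not fork over some finite tuple from $P$. This tuple is V-dominated by the triple of $B^*$, so by Fact~\ref{fact:V}(i) it lies in an a-prime model over $B^*$. By Fact~\ref{fact:V}(ii), $q$ is non-orthogonal to $M^*_1$, say. By Fact~\ref{fact:V}(iv) there is $c\in P'\setminus P$ with $c\ind{M^*_1}B^*$. This contradicts Fact~\ref{fact:l}(iv).
\end{proof}

Intersecting the pair of Fact~\ref{fact:V}(iii) with a countable elementary submodel of $H(\chi)$, we find a non-isolated $\ell$-isolated type over a countable pair. Let $\rho$ be the least ordinal for which there are a countable pair $B$ and a finite tuple $\bar c$ such that $\tp(\bar c/B)$ is $\ell$-isolated but not isolated, and $R^\infty(c/B)\leq\rho$ for each entry $c$ of $\bar c$. Fix such a $\bar c$ and such a $B=M_1M_2$, with base $M_0$. Let $\theta(z)$ be a formula over $B$ of rank at most $\rho$ satisfied by all entries of $\bar c$.

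\begin{lemma}\label{lem:many}
There are uncountably many $\ell$-isolated types over $B$ of finite tuples of solutions of $\theta$.
\end{lemma}

\begin{proof}
The $\ell$-isolated types form a dense $G_\delta$ subset of the compact metrizable space $S_n(B)$. So we are done unless, for every $n$, the isolated types are dense among those containing $\bigwedge_{i<n}\theta(z_i)$. Assume this density, and let $N\supseteq B\bar c$ be a countable model $\ell$-atomic over $B$. Adding one element at a time, we build in $\omega$ steps a set $X\subseteq\theta(N)$, atomic over $B$, such that each consistent formula over $BX$ implying $\theta(z)$ has a solution in $X$. Then $BX\TV B\,\theta(N)$.

Let $N'\supseteq BX$ be a model $\ell$-atomic over $BX$. An element of $\theta(N')\setminus BX$ would satisfy a formula over $BX$ with no solution in $BX$, by $\ell$-isolation for equality. Hence $\theta(N')=X$. Since $X$ is atomic, $\bar c$ is not contained in $N'$. By Fact~\ref{fact:l}, $N'\cup\theta(N)$ lies in a model $\ell$-atomic over $B$. That model properly extends $N'$, contrary to Lemma~\ref{lem:minimal}.
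\end{proof}

Choose distinct such types $p_k$ $(k<\omega_1)$ in the same variables. Thinning out, we find finite $a\in M_1$ and $b\in M_2$ such that $\theta$ is over $ab$ and no $p_k$ forks over $ab$. Let $C_1=\acl(M_0a)$ and $C_2=\acl(M_0b)$, and let $q_k$ be the restriction of $p_k$ to $C_1C_2$. If $\bar d$ realizes $p_k$, then $M_2\ind{C_2}C_1\bar d$ and $M_1\ind{C_1}M_2\bar d$. By stationarity $q_k$ determines $p_k$, so the $q_k$ are distinct.

Call a system of countable models on the finite subsets of a set $V$ \emph{tight} if the models at singletons are independent over $N_\emptyset$, and $N_s$ is $\ell$-atomic over $N(\partial s)$ whenever $|s|\geq2$. Induction along a well-order, using Facts~\ref{fact:sys} and~\ref{fact:l}, shows that a tight system is stable. Listing a given subcomplex first, the same induction shows:
\begin{equation}\label{eq:tight}
\text{if a subcomplex $K$ contains all singletons, then $\textstyle\bigcup_sN_s$ is $\ell$-atomic over $N(K)$.}
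\end{equation}

\begin{lemma}\label{lem:interpolate}
Let $(N_s)$ and $(N'_s)$ be tight systems on a finite nonempty set $V$ which agree at $\emptyset$ and at singletons, and let $A=\bigcup_{v\in V}N_{\{v\}}$. Among the types over $A$ of tuples whose entries have rank ${<}\rho$ over $A$, the models $N_V$ and $N'_V$ realize the same ones.
\end{lemma}

\begin{proof}
Suppose first that, for some $v\neq w$, the systems agree at all $s\not\supseteq\{v,w\}$. By~\eqref{eq:tight}, both top models are $\ell$-atomic over the countable pair $N_{V\setminus\{v\}}N_{V\setminus\{w\}}$, which contains $A$. By the minimality of $\rho$, a tuple of the indicated kind in either model has an isolated type over this pair. That type is realized in the other model too.

In general, list the subsets of $V$ of size at least $2$ by increasing size, and change $(N_s)$ into $(N'_s)$ in steps. At the step for $s$, the current system agrees with the second one on $\partial s$. Put $N'_s$ at $s$, and successively choose new countable models at the proper supersets of $s$, each $\ell$-atomic over its new boundary. The result is tight, and each step falls under the first case.
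\end{proof}

Now let $\Gamma=\omega_1$. By recursion on size, we fix for each isomorphism type of finite ordered graph $s$ the type of an enumerated countable model $N_s$ over $N(\partial s)$. We use $M_0$ for the empty graph, $M_1$ for a point, and $M_2$ for a line. For an edge of colour $k$ we use a model $\ell$-atomic over $M_1M_2$ which realizes $p_k$. In all other cases we use any countable model $\ell$-atomic over $N(\partial s)$. This is well defined because finite ordered graphs are rigid, and the earlier choices determine the type of the stable system on $\partial s$.

Every ordered graph $I$ then carries a tight system, unique up to isomorphism. Its union is a model $N[I]$. Embeddings of ordered graphs induce elementary embeddings of these models, and for $U\subseteq I$ we regard $N[U]$ as a submodel of $N[I]$.

\begin{lemma}\label{lem:reflect}
Let $U$ be a countable ordered graph, and let $\psi(z)$ be a formula over $N[U]$ of rank at most $\rho$. There is a countable set of types over $N[U]$ which, for every ordered graph $I\supseteq U$, contains the types of all finite tuples from $\psi(N[I])$.
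\end{lemma}

\begin{proof}
We may assume that $I\setminus U$ is finite, and consider only tuples $\bar d$ with no entry in $N[U]$. Treat $U$ as a single vertex $*$: for $s\subseteq I\setminus U$, put $N[s]$ at $s$ and $N[U\cup s]$ at $s\cup\{*\}$. This system is tight. To see this for $s\cup\{*\}$ with $s\neq\emptyset$, apply~\eqref{eq:tight} to the complex of finite $t\subseteq U\cup s$ such that $t=s$ or $s\not\subseteq t$.

Let $A=N[U]\cup\bigcup_{v\in I\setminus U}N_{\{v\}}$. By~\eqref{eq:tight} and Fact~\ref{fact:l}(iv), each entry of $\bar d$ forks with $A$ over $N[U]$, so it has rank ${<}\rho$ over $A$. By Lemma~\ref{lem:interpolate}, $\tp(\bar d/A)$ lies in a countable set which depends only on the models making up $A$. Up to isomorphism over $N[U]$, these depend only on the numbers of points and lines in $I\setminus U$.
\end{proof}

\begin{theorem}\label{thm:OTOP}
If $T$ is superstable, has OTOP but not DOP, and $\kappa>\cont^+$, then $\emb$ is complete.
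\end{theorem}

\begin{proof}
Take $\mu=\cont^+$, $\Gamma=\omega_1$ and $M_y=N[I_y]$. If $x\mathrel Ry$, then $M_x$ embeds elementarily into $M_y$. Suppose that $f\colon M_x\to M_y$ is elementary and $x\mathrel Ry$ fails.

Choose a countable $U\subseteq I_y$ with $f(M_0)\subseteq N[U]$. Let $g_\alpha$ be the canonical map of $C_1$ onto its copy at the point $(x\rest\alpha,0)$, followed by $f$. As $C_1=\acl(M_0a)$, its range lies in $N[U\cup F_\alpha]^{\mathrm{eq}}$ for some finite $F_\alpha\subseteq I_y$. Take $(\alpha_i)_{i<\mu}$ from Corollary~\ref{cor:types}. For each $c\colon\mu\to\omega_1$ fix a line of $I_x$ with ladder $(x\rest\alpha_i)_{i<\mu}$ and colouring $c$. In the same way it gives a map $h_c\colon C_2\to N[U\cup\bar e_c]^{\mathrm{eq}}$, with $\bar e_c$ a finite tuple from $I_y$.

Let $P(c,i)$ be the set of $k<\omega_1$ such that the image of $q_k$ under $g_{\alpha_i}\cup h_c$ is realized in $N[I]$ for some $I\supseteq U\cup F_{\alpha_i}\cup\bar e_c$. By Lemma~\ref{lem:reflect}, $P(c,i)$ is countable. The chosen line is joined to $(x\rest\alpha_i,0)$ with colour $c(i)$, so
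\begin{equation}\label{eq:slalom}
c(i)\in P(c,i)\qquad\text{for all $c$ and $i$.}
\end{equation}

Call $c$ and $c'$ equivalent if $\bar e_c\sim\bar e_{c'}$, these tuples have the same quantifier-free type over $U$, and the induced isomorphism of models carries $h_c$ to $h_{c'}$. The last two conditions allow at most $\cont$ possibilities, so there are at most $\mu$ classes. If $c$ and $c'$ are equivalent, then for all large $i$ the map $\bar e_c\mapsto\bar e_{c'}$ is an isomorphism over $U\cup F_{\alpha_i}$, and therefore $P(c,i)=P(c',i)$.

Let $(c_j)_{j<\mu}$ meet every class, and partition $\mu$ into unbounded sets $Y_j$ $(j<\mu)$. Choose $c\colon\mu\to\omega_1$ with $c(i)\notin P(c_j,i)$ whenever $i\in Y_j$. It is equivalent to some $c_j$, and then~\eqref{eq:slalom} fails for all large $i\in Y_j$.
\end{proof}

\section{Inclusion modulo the non-stationary ideal}\label{sec:NS}

Since $\NS$ is analytic, Section~\ref{sec:completeness} gives part (2) of the Main Theorem for superstable non-classifiable theories. Two cases remain.

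\subsection{Unsuperstable theories}

Let $\Sigma=\{(\alpha,\beta)\mid\beta\leq\alpha<\kappa\}$, ordered lexicographically, and call $\alpha$ the \emph{weight} of the letter $(\alpha,\beta)$. For $E\subseteq S^\kappa_\omega$, let $J_E$ consist of $\pre{<\omega}\Sigma$ and those $\eta\in\pre\omega\Sigma$ for which the supremum of the weights is either attained or in $E$. The \emph{pattern} of a finite tuple from $\pre{\leq\omega}\Sigma$ records the lengths of its entries, the lengths of their pairwise meets, and their lexicographic order.

\begin{lemma}\label{lem:J}
If $E\NS E'$, there is a pattern-preserving map $J_E\to J_{E'}$.
\end{lemma}

\begin{proof}
Let $C$ be a club missing $E\setminus E'$ such that, for $\delta\in C$, the letters of weight ${<}\delta$ have order type $\delta$. Send a letter $\sigma$ of weight $\alpha$ to $(\min(C\setminus(\alpha+1)),\xi)$, where $\xi$ is the position of $\sigma$ in $\Sigma$. This is a strictly increasing map $\Sigma\to\Sigma$, and we apply it letter by letter. The weights of the image of an infinite $\eta\in J_E$ attain their supremum, unless the weights of $\eta$ have an unattained supremum $\delta$ which is a limit point of $C$. In that case the new supremum is again $\delta$, and $\delta\in E\cap C\subseteq E'$.
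\end{proof}

\begin{theorem}\label{thm:unsuper}
If $T$ is not superstable, then ${\NS}\leq_B{\emb}$.
\end{theorem}

\begin{proof}
By~\cite[VII.3]{Sh}, there are formulas $\varphi_n$ of $T$ and tuples $a_\eta$ $(\eta\in\pre{\leq\omega}\Sigma)$ in a model of a countable Skolemization of $T$ with two properties. The type of $(a_{\eta_1},\dots,a_{\eta_k})$ depends only on the pattern of $(\eta_1,\dots,\eta_k)$. For $\eta$ infinite and $\nu$ of length $n$, the formula $\varphi_n(a_\eta,a_\nu)$ holds exactly when $\nu\subseteq\eta$. Let $M_E$ be the reduct of the Skolem hull of $\{a_\eta\mid\eta\in J_E\}$. By Lemma~\ref{lem:J}, if $E\NS E'$ then $M_E$ embeds elementarily into $M_{E'}$.

Suppose that $f\colon M_E\to M_{E'}$ is elementary and $E\setminus E'$ is stationary. Write $f(a_\nu)$ as the value of terms $\tau_\nu$ at a finite tuple $F(\nu)$ from $J_{E'}$. Take $\fN_0\prec\fN_1\prec\dots\prec H(\chi)$ containing all these objects, such that the $\delta_n=\fN_n\cap\kappa$ are strictly increasing ordinals with supremum $\delta\in E\setminus E'$. Let $\fN=\bigcup_n\fN_n$ and $\eta=((\delta_n,0))_{n<\omega}\in J_E$.

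For $\zeta\in F(\eta)$, let $\zeta^\circ$ be the longest initial segment of $\zeta$ with all weights below $\delta$. These weights are bounded below $\delta$, because $\zeta\in J_{E'}$ and $\delta\notin E'$. Fix $n$ such that $\fN_n$ contains all letters of each $\zeta^\circ$, and contains $\zeta^\circ$ itself whenever $\fN$ does. Put $\nu=\eta\rest(n+1)$, so that $F(\nu)\in\fN$. If $\zeta^\circ\in\fN$, let $\zeta^*=\zeta^\circ$. Otherwise $\zeta=\zeta^\circ$ is infinite and is not an entry of $F(\nu)$, and we let $\zeta^*$ be a finite initial segment of $\zeta$ which no entry of $F(\nu)$ extends. In both cases $\zeta^*\in\fN_n$.

As $\eta\rest n\in\fN_n$, elementarity gives $\nu'\in\fN_n$ of length $n+1$ extending $\eta\rest n$, such that $\tau_{\nu'}=\tau_\nu$ and $F(\nu')$ has the same pattern as $F(\nu)$ over the $\zeta^*$. Then it also has the same pattern over $F(\eta)$. Indeed, let $\xi$ be an entry of $F(\nu)$ or $F(\nu')$. If $\xi$ does not extend $\zeta^*$, or if $\zeta^*=\zeta$, then its position relative to $\zeta^*$ determines its position relative to $\zeta$. Otherwise the letter of $\zeta$ following $\zeta^*$ has weight at least $\delta$. Since $\xi\in\fN$, the meet of $\xi$ and $\zeta$ is then $\zeta^*$, and $\xi$ precedes $\zeta$.

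It follows that $\varphi_{n+1}(f(a_\eta),f(a_{\nu'}))$ holds, so $\nu'=\nu$. But $\nu\notin\fN_n$.
\end{proof}

\subsection{Deep theories}

Let $T$ be classifiable and deep. By~\cite[X.4]{Sh} (see also~\cite{HM}), there are a-models $N_n$ of size at most $\cont$ and tuples $a_n$ such that $p_n=\tp(a_n/N_n)$ is regular, $N_{n+1}$ is a-prime over $N_na_n$, and $p_{n+1}\perp N_n$. By Fact~\ref{fact:a} and induction, for $n<m$,
\begin{equation}\label{eq:chain}
N_na_n\subseteq N_m,\qquad p_m\perp N_n,\qquad N_m\text{ is dominated by $a_n$ over $N_n$.}
\end{equation}
Besides regularity we use only~\eqref{eq:chain}, which passes to subsequences.

For a regular type $q$ over a model $Q$ and a set $A$, define
\[
D(A,q)=\min\{R^\infty(e/A')\mid A\subseteq A',\ A'\ind AQ,\ e\text{ a finite tuple},\ q\not\perp A'e\}.
\]
This ordinal is invariant under automorphisms. Put $d(n,m)=D(N_n,p_m)$ for $n<m$.

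\begin{lemma}\label{lem:D}\
\begin{enumerate}
\item If $q\not\perp q'$, then $D(A,q)=D(A,q')$.
\item If $A\subseteq A^*$ and $A^*\ind AQ$, then $D(A^*,q)=D(A,q)$.
\item After passing to a subsequence of the chain, $d$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q'$ be over $Q'$. Move a witness $(A',e)$ for $D(A,q)$ over $AQ$ so that $A'\ind{AQ}Q'$. Then $A'\ind AQ'$ and $q'\not\perp A'e$. So $D(A,q')\leq D(A,q)$, and we conclude by symmetry.

(ii) A witness for $A^*$ is one for $A$. Conversely, move a witness $(A',e)$ for $A$ over $AQ$ so that $A'\ind{AQ}A^*$. Then $A'A^*\ind{A^*}Q$, and $R^\infty(e/A'A^*)\leq R^\infty(e/A')$.

(iii) We first show that $d(n',m)<d(n,m)$ for $n<n'<m$. Let $(A',e)$ witness $d(n,m)$. If $e\ind{A'}a_n$, then $A'e\ind{N_n}a_n$, so $A'e\ind{N_n}N_m$ by domination. Then $p_m\perp A'e$ by Fact~\ref{fact:a}(iii), which is false. Hence $R^\infty(e/A'N_{n'})<R^\infty(e/A')$. Since $A'N_{n'}\ind{N_{n'}}N_m$, the inequality follows.

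By the canonical Ramsey theorem, on some infinite set $d$ is injective or depends on at most one of its arguments. By the inequality, it cannot be independent of $n$. Nor can it depend only on $n$, as this would give an infinite decreasing sequence of ordinals.
\end{proof}

Assume from now on that $d$ is injective. For an $\omega$-tree $X$, let $(N_s)_{s\in X}$ be an independent tree of copies of the chain. That is, there are isomorphisms $N_{|s|}\to N_s$ extending one another along $X$, and $N_s\ind{N_{s^-}}\bigcup\{N_t\mid t\not\geq s\}$. Let $p_s\in S(N_s)$ be the copy of $p_{|s|}$. For $s$ other than the root, let $a_s\in N_s$ be the copy of $a_{|s|-1}$, which realizes $p_{s^-}$. Put $A(X)=\bigcup_{s\in X}N_s$, and let $M(X)$ be a-prime over $A(X)$. An embedding $X\to Y$ of $\omega$-trees induces an elementary embedding $M(X)\to M(Y)$.

By Fact~\ref{fact:a}(iii), the $p_s$ are pairwise orthogonal. Also, $\bigcup_{t\geq s}N_t$ is dominated by $a_s$ over $N_{s^-}$. This follows by adding the nodes $t>s$ one at a time, since $p_{t^-}\perp N_{s^-}$ and $a_t$ dominates $N_t$ over $N_{t^-}$.

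Call an $\omega$-tree \emph{wide} if each node has more than $\cont$ children. An \emph{almost embedding} is an injective level-preserving map $g$ such that, for each node $s$, we have $\deg g(s)\geq\deg s$ and all but at most $\cont$ children of $s$ are sent to children of $g(s)$.

\begin{lemma}\label{lem:almost}
If $X,Y$ are wide and $f\colon M(X)\to M(Y)$ is elementary, then there is an almost embedding $X\to Y$.
\end{lemma}

\begin{proof}
Fix $s\in X$, and put $Z=f(N_s)$ and $q=f(p_s)$. Choose a subtree $Y^*\subseteq Y$ of size at most $\cont$ with $Z\ind{A(Y^*)}A(Y)$, and let $Z^*=ZA(Y^*)$. Let $H$ be the set of minimal nodes of $Y\setminus Y^*$. The sets $\bigcup_{t\geq r}N_t$, for $r\in H$, are independent over $Z^*$. Each is independent from $Z^*$ over $N_{r^-}$, and so is dominated by $a_r$ over $Z^*$. Hence $\{a_r\mid r\in H\}$ dominates $A(Y)$ over $Z^*$.

Let $H_q=\{r\in H\mid p_{r^-}\not\perp q\}$. We claim that $|H_q|\geq\deg s$. The tuples $f(a_t)$, for $t$ a child of $s$, form a Morley sequence in $q$. If the claim fails, uncountably many of them form a Morley sequence in $q$ over $Z^*\cup\{a_r\mid r\in H_q\}$. By orthogonality they do so over $Z^*\cup\{a_r\mid r\in H\}$, and by domination over $Z^*A(Y)$. This contradicts Fact~\ref{fact:a}(i).

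Non-orthogonality is an equivalence relation on regular types. So there is a unique $g(s)\in Y$ with $f(p_s)\not\perp p_{g(s)}$, and all members of $H_q$ are children of $g(s)$. This defines an injective map $g$ with $\deg g(s)\geq\deg s$.

All but at most $\cont$ children $t$ of $s$ satisfy $f(N_t)\ind ZZ^*$. Fix such a $t$. By Fact~\ref{fact:a}(iii) we have $f(p_t)\perp Z^*$, so $g(t)\notin Y^*$. Let $r\in H$ satisfy $r\leq g(t)$. If $f(a_t)\ind{Z^*}a_r$, domination on both sides gives $f(N_t)\ind ZZ^*N_{g(t)}$, and then $f(p_t)\perp N_{g(t)}$, which is false. Hence $q\not\perp p_{r^-}$, that is, $r^-=g(s)$. Thus $g(s)<g(t)$ and $N_{g(t)}\ind{N_{g(s)}}Z^*$. By Lemma~\ref{lem:D},
\[
d(|s|,|t|)=D(Z^*,f(p_t))=D(Z^*,p_{g(t)})=d(|g(s)|,|g(t)|).
\]
As $d$ is injective, $|g(s)|=|s|$ and $g(t)$ is a child of $g(s)$.
\end{proof}

\begin{lemma}\label{lem:XE}
Let $\kappa=\lambda^+$ with $\cont^+<\kappa<\kappa(\omega)$. There is a Borel family of wide $\omega$-trees $X_E$ $(E\subseteq S^\kappa_\omega)$ such that $X_E$ embeds into $X_{E'}$ if $E\NS E'$, and otherwise there is no almost embedding $X_E\to X_{E'}$.
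\end{lemma}

\begin{proof}
Since $\kappa<\kappa(\omega)$, there are $\omega$-trees $Q_i$ $(i<\kappa)$ of size at most $\kappa$, with nodes coloured by natural numbers, such that for $i\neq j$ no homomorphism $Q_i\to Q_j$ preserves colours (\cite{Sh110}; see~\cite[Section 2]{GS}). Two colours suffice. To see this, first attach to each node an infinite path of a new colour. Then enumerate $\omega\times\omega$ as $(m_n,k_n)_{n<\omega}$ with $m_n\leq n$. Recolour a node $s$ of level $n$ by $1$ if the node of level $m_n$ on its branch had colour $k_n$, and by $0$ otherwise. A homomorphism preserving the new colours preserves the old ones.

Let $\theta_0=\cont^+$ and $\theta_1=\cont^{++}$. We build a wide tree $L_i$ in which each node whose level is a multiple of $3$ represents a node of $Q_i$. The root represents the root. A node representing $q$, of colour $k$, has $\theta_k$ children. Each of these has $\theta_{1-k}$ children. Each of those has, for every child $q'$ of $q$, exactly $\kappa$ children representing $q'$.

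Suppose that an almost embedding $g$ sends the root of a copy of $L_i$ to the root of a copy of $L_j$. Avoiding the exceptional children at each step, we recursively choose a representative $s_q$ of each $q\in Q_i$, three levels above $s_{q^-}$, such that $g(s_q)$ is three levels above $g(s_{q^-})$. Let $h(q)\in Q_j$ be the node represented by $g(s_q)$. Then $h$ is a homomorphism. If $q$ and $h(q)$ have colours $k$ and $k'$, comparison of degrees gives $\theta_k\leq\theta_{k'}$ and $\theta_{1-k}\leq\theta_{1-k'}$. So $k=k'$, and therefore $i=j$.

For nonempty $U\subseteq\kappa$, let $K_U$ consist of a root carrying $\kappa$ copies of $L_i$ for each $i\in U$. If $U\subseteq U'$, then $K_U$ embeds into $K_{U'}$. Conversely, if an almost embedding sends the root of a copy of $K_U$ to that of a copy of $K_{U'}$, then $U\subseteq U'$. Let $X_E$ consist of a root carrying one copy of $K_{\{\delta\}}$ for each $\delta\in E$, and $\lambda$ copies of $K_{(\beta,\kappa)}$ for each $\beta<\kappa$, where $(\beta,\kappa)$ is the open interval.

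Suppose that a club $C$ with $0\in C$ misses $E\setminus E'$. For $\delta\in E\setminus E'$, send $K_{\{\delta\}}$ into a copy of $K_{(\beta,\kappa)}$ with $\beta=\max(C\cap\delta)$. Each $\beta$ is used at most $\lambda$ times. So we can use distinct copies and leave $\lambda$ of them free, and send every other summand onto a copy of itself. This embeds $X_E$ into $X_{E'}$.

Conversely, consider an almost embedding $X_E\to X_{E'}$. For all but at most $\cont$ ordinals $\delta\in E\setminus E'$, it sends the root of $K_{\{\delta\}}$ to the root of a copy of $K_{(\beta,\kappa)}$ with $\beta<\delta$. The regressive map $\delta\mapsto\beta$ has fibres of size at most $\lambda$. By Fodor's lemma, $E\setminus E'$ is non-stationary.
\end{proof}

By Lemmas~\ref{lem:almost} and~\ref{lem:XE}, the map $E\mapsto M(X_E)$ proves the following theorem, which completes part (2) of the Main Theorem.

\begin{theorem}\label{thm:deep}
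If $T$ is classifiable and deep, and $\kappa$ is a successor cardinal with $\cont^+<\kappa<\kappa(\omega)$, then ${\NS}\leq_B{\emb}$.
\end{theorem}

\section{Tame theories}\label{sec:tame}

Let $T$ be classifiable. Every model of $T$ is prime over an independent $\omega$-tree of countable elementary submodels. If $T$ is shallow, these trees can be taken well-founded, with rank bounded by a countable ordinal depending only on $T$ (see~\cite[Theorems 2.3 and 2.5]{HHL}). Enumerate each model in such a tree. Label each node by a subset of $\omega$ coding the joint type of the enumerations at that node and its predecessors. By stationarity and primeness, a label-preserving embedding between two such trees induces an elementary embedding between the models. In this section trees are labelled by subsets of $\omega$, and embeddings preserve labels.

A sequence $(q_i)$ in a quasi-order is \emph{bad} if $q_i\not\leq q_j$ whenever $i<j$. The next two lemmas belong to Shelah's theory of better quasi-orders for uncountable cardinals~\cite{Sh110}.

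\begin{lemma}\label{lem:erdos}
If $\kappa(\omega)$ exists, there is no bad sequence of labelled $\omega$-trees of length $\kappa(\omega)$.
\end{lemma}

\begin{proof}
Let $(X_i)_{i<\kappa(\omega)}$ be given, and well-order the children of each node. Call an embedding \emph{increasing} if it respects these orders. The existence of an increasing embedding $X\to Y$ is absolute for transitive models of enough set theory. Indeed, define decreasing relations $P_\alpha\subseteq X\times Y$, starting with equality of labels and taking intersections at limits. For $(s,t)\in P_\alpha$, try to assign to each child $s'$ of $s$, in order, the least child $t'$ of $t$ above the earlier values with $(s',t')\in P_\alpha$. Keep $(s,t)$ in $P_{\alpha+1}$ if this succeeds. The graph of any increasing embedding lies in every $P_\alpha$, because its values bound the assigned ones. Conversely, if the pair of roots survives when the sequence stabilizes, the assignments define an increasing embedding.

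By the partition property of $\kappa(\omega)$, there are indiscernibles $i_0<i_1<\dots<\kappa(\omega)$ for a Skolemized $H(\chi)$ with a constant for the given sequence and its orders (see~\cite{Kan}). The shift $i_n\mapsto i_{n+1}$ induces an elementary self-embedding of the transitive collapse of their hull. It fixes subsets of $\omega$, so it restricts to an increasing embedding between the collapses of $X_{i_0}$ and $X_{i_1}$. By absoluteness and elementarity, $X_{i_0}$ embeds into $X_{i_1}$.
\end{proof}

\begin{lemma}\label{lem:shallow}
For $\gamma<\omega_1$, there is no bad sequence of length $\beth_{\omega_1}$ of well-founded labelled $\omega$-trees of rank at most $\gamma$.
\end{lemma}

\begin{proof}
Let $\nu$ be an infinite cardinal and $\theta=2^\nu$, and order $\pre\nu\On$ pointwise. By the Erd\H os--Rado theorem, $\pre\nu\On$ has no bad sequence of length $\theta^+$: colour each pair by a coordinate where it decreases. Call a quasi-ordered class $Q$ \emph{$\nu$-measured} if there is $h\colon Q\to\pre\nu\On$ such that $h(p)\leq h(q)$ implies $p\leq q$. A union of at most $\cont$ many $\nu$-measured classes is $\nu$-measured, since we can index them by an antichain in $\pre\omega2$.

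For multisets $X,Y$ of elements of $Q$, let $X\leq Y$ if there is an injection sending each member of $X$ to a member of $Y$ above it. We show that if $Q$ is $\nu$-measured, then the multisets are $\theta$-measured. A tree is given by a label and a multiset of trees of smaller rank. So induction on $\gamma$ then shows that the trees of rank at most $\gamma$ are $\nu$-measured for some $\nu<\beth_{\omega_1}$, which proves the lemma.

We may assume $Q=\pre\nu\On$. Let $m_X(q)$ be the number of members of $X$ which are $\geq q$. The bound on bad sequences has three consequences.
\begin{enumerate}[label=(\alph*)]
\item For each cardinal $\lambda\geq\theta$, at most $\lambda$ members $x$ of $X$ have $m_X(x)\leq\lambda$. Otherwise we could choose a bad $\lambda^+$-sequence among them.
\item The function $m_X$ takes at most $\theta$ values, because a sequence on which it strictly increases is bad.
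\item There are $q^X_\xi$ $(\xi<\theta)$ such that each $q$ lies above some $q^X_\xi$ with $m_X(q^X_\xi)=m_X(q)$. For this, take a maximal bad sequence in each fibre of $m_X$.
\end{enumerate}
Let $X_0$ consist of the members $x$ with $m_X(x)\leq\theta$. Let $h(X)\in\pre\theta\On$ list the pairs $(q^X_\xi,m_X(q_\xi^X))$, and also list $X_0$ in $\theta$ slots, each member once, with a flag $1$ on used slots and zeros in unused ones.

Suppose $h(X)\leq h(Y)$. Then $X_0\leq Y_0$. Given $q$, choose $\xi$ by (c) for $Y$. Then $q^X_\xi\leq q^Y_\xi\leq q$, so
\[
m_X(q)\leq m_X(q^X_\xi)\leq m_Y(q^Y_\xi)=m_Y(q).
\]
Fix a value $\lambda>\theta$ of $m_X$. The at most $\lambda$ members $x$ with $m_X(x)=\lambda$ each have at least $\lambda$ upper bounds in $Y\setminus Y_0$. Choose for them pairwise disjoint sets $Z_x$ of $\theta$ such upper bounds. Do this for every $\lambda$. By (b), each member of $Y$ lies in at most $\theta$ of the sets $Z_x$. So the connected components of their intersection graph have size at most $\theta$, and within each component we can recursively choose distinct representatives. This gives $X\setminus X_0\leq Y\setminus Y_0$, and hence $X\leq Y$.
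\end{proof}

The next theorem is part (1), and finishes the proof of the Main Theorem.

\begin{theorem}\label{thm:tame}
If $\kappa>\beth_{\omega_1}$ and $T$ is $\kappa$-tame, then $\emb$ has no bad sequence of length $\kappa$, and equality on $\pre\kappa2$ is not Borel reducible to $\biemb$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:erdos} and~\ref{lem:shallow}. Suppose that $F$ is a Borel reduction of equality to $\biemb$. Analytic statements are absolute for ${<}\kappa$-closed forcing, since a branch through a ground model tree can be found by deciding longer and longer parts of a name for one. Hence the code of $F$ still defines such a reduction after adding Cohen subsets of $\kappa$.

So each $p\in\pre{<\kappa}2$ has extensions $s,t$ such that, in the forcing adding two Cohen subsets, $(s,t)$ forces that $F(\dot x_0)$ does not embed elementarily into $F(\dot x_1)$. Recursively choose such $(s_i,t_i)$ for $i<\kappa$, both extending $\bigcup_{j<i}t_j$. Now add $\kappa$ mutually generic Cohen subsets $x_i\supseteq s_i$, with supports of size ${<}\kappa$. For $i<j$ we have $x_j\supseteq t_i$, so by absoluteness $(F(x_i))_{i<\kappa}$ is bad in the extension. But this forcing adds no sequences of length ${<}\kappa$, so it preserves the hypotheses on $T$ and $\kappa$. This contradicts the first assertion in the extension.
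\end{proof}

\section{Further results and open problems}\label{sec:questions}

We first show that part (2) of the Main Theorem cannot be improved to completeness in $\ZFC$. Let $T_{\mathrm{eq}}$ be the theory of equivalence relations $E_n$ $(n<\omega)$ such that $E_0$ has one class and each $E_n$-class is the union of infinitely many $E_{n+1}$-classes. Let $T_{\mathrm{tr}}$ be the theory of disjoint predicates $P_n$, with $|P_0|=1$, and functions $f_n$ which map $P_{n+1}$ onto $P_n$ with infinite fibres and are the identity elsewhere. Both are model complete. The first is stable and unsuperstable, and the second is classifiable and deep. A \emph{combinatorial tree} is a connected acyclic graph.

\begin{theorem}\label{thm:indep}
Let $\kappa=\lambda^+=2^\lambda$, where $\lambda^{\aleph_0}=\lambda$. In some cofinality-preserving extension with no new sequences of length ${<}\kappa$, bi-embeddability is not complete on any of the following classes of $\kappa$-sized structures: models of $T_{\mathrm{eq}}$, models of $T_{\mathrm{tr}}$, and combinatorial trees. Hence neither is embeddability.
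\end{theorem}

\begin{proof}
We claim that forcing with a $\sigma$-closed $\kappa$-Suslin tree cannot make one such structure embeddable into another. In each case, the existence of an embedding amounts to the existence of an embedding of $\omega$-trees which does not decrease certain cardinals attached to the infinite branches. For $T_{\mathrm{eq}}$, use the tree of classes and the sizes of their intersections along branches. For $T_{\mathrm{tr}}$, the elements outside the tree form a pure set and cause no difficulty. For combinatorial trees, choose a root and a condition deciding its image.

So let a condition force that $\dot f\colon X\to Y$ is such an embedding. We define $g(s)$ and conditions $p_s$ forcing $\dot f(s)=g(s)$, which get stronger along $X$. Given $p_s$, join a child $t$ of $s$ to a child $t'$ of $g(s)$ if some extension of $p_s$ forces $\dot f(t)=t'$. By injectivity and the chain condition, all degrees in this graph are ${<}\kappa$, so its components have size ${<}\kappa$. For each component, use distributivity to choose one extension of $p_s$ deciding $\dot f$ on it. This defines $p_t$ and $g(t)$ for the children $t$ of $s$, and $g$ is injective. Along an infinite branch, the conditions $p_s$ have a common extension. So $g$ also respects the cardinals attached to branches, and the claim follows.

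We now use a $\sigma$-closed version of the usual generic Suslin tree (cf.~\cite{Kun}). A condition in $\mathbb P$ is a nonempty tree $t\subseteq\pre{\leq\alpha}2$ of size at most $\lambda$, with $\alpha<\kappa$, such that every node extends to level $\alpha$, every node below that level has two children, and $t$ is closed under unions of increasing $\omega$-sequences. The order is end-extension. Let $\mathbb P'$ consist of the pairs $(t,b)$ with $b$ in the top level of $t$, ordered coordinatewise. It is dense in $\mathbb P*\dot S$, where $\dot S$ names the generic tree, which is $\sigma$-closed.

Both posets have size $\kappa$ and are $\kappa$-strategically closed. The strategy keeps, for each node constructed so far, a growing thread from that node to the top level. At a limit stage, the new top level consists of the unions of the threads, together with the union of the $b$'s in the case of $\mathbb P'$. At a stage of countable cofinality it consists of all cofinal branches, of which there are at most $\lambda^{\aleph_0}=\lambda$. Moreover, $\dot S$ is Suslin. Given a name for a maximal antichain, follow the strategy for $\omega_1$ rounds of length $\lambda$, directing each thread through a node forced to lie in the antichain. The resulting top level consists of threads only, and so bounds the antichain.

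Let $\mathbb Q$ be the product, with supports of size ${<}\kappa$, of $\kappa^+$ copies of $\mathbb P\times\mathbb P'$. It is $\kappa$-strategically closed and $\kappa^+$-cc, and $\mathbb Q\cong\mathbb P\times\mathbb Q\cong\mathbb P'\times\mathbb Q$. Consider the analytic equivalence relation on subtrees of $\pre{<\kappa}2$ in which the trees with a cofinal branch form one class and all other classes are singletons. Suppose that, in a $\mathbb Q$-extension, a Borel map $F$ reduces it to one of our bi-embeddability relations. By the chain condition, there is an intermediate model $V'$ containing the code of $F$, over which the remaining product, a copy of $\mathbb Q$, forces this.

Let $(S,b)\times H$ be $\mathbb P'\times\mathbb Q$-generic over $V'$. Both $V'[H][S]$ and $V'[H][S][b]$ are $\mathbb Q$-extensions of $V'$. In the first, $S$ is a $\sigma$-closed Suslin tree, so $F(S)$ and $F(\pre{<\kappa}2)$ are not bi-embeddable. In the second they are. As $b$ is $S$-generic over the first model, this contradicts the claim.
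\end{proof}

\begin{corollary}
Let $\kappa>\cont^+$ be a successor cardinal, and consider embeddability between combinatorial trees of size $\kappa$. If $\kappa>\kappa(\omega)$, it is not complete. If $\kappa<\kappa(\omega)$, then $\NS$ Borel reduces to it, so it is complete if $V=L$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:erdos} by choosing roots. For the second, view the tree $X_E$ of Lemma~\ref{lem:XE} as a graph, and subdivide each edge not containing the root. The root becomes the only vertex of degree $\kappa$ with two neighbours of degree $\kappa$, so graph embeddings preserve it. Hence one of these graphs embeds into another exactly when the same holds for the corresponding $\omega$-trees.
\end{proof}

For \emph{set-theoretical trees}, that is, partial orders in which the predecessors of each point are well-ordered, no additional hypothesis is needed. This answers~\cite[Question 8.4]{CMM}.

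\begin{theorem}\label{thm:settrees}
For every uncountable $\kappa=\kappa^{<\kappa}$, embeddability between set-theoretical trees of size $\kappa$ is complete.
\end{theorem}

\begin{proof}
First note that if $f\colon J_E\to J_{E'}$ is an embedding for the order $\subseteq$, then $E\NS E'$. Otherwise take $\fN_n$, $\delta$ and $\eta$ as in the proof of Theorem~\ref{thm:unsuper}. Each $f(\eta\rest(n+1))$ is a finite sequence in $\fN_{n+1}\setminus\fN_n$. So the weights of $f(\eta)$ have the unattained supremum $\delta\notin E'$, which is impossible.

Now use the notation of Section~\ref{sec:ladders}, with $\mu=\omega$. Above each $t\in\T_y$ attach two new chains of type $\kappa$, and on top of each put a copy of $J_{S_{\lab(t)}}$. Call the result $X_y$. The points of height at least $\kappa$ are exactly those in these copies. If $x\mathrel Ry$, then $X_x$ embeds into $X_y$ by Lemma~\ref{lem:nf}.

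Let $f\colon X_x\to X_y$ be an embedding, and let $t\in\T_x$. Since $f$ does not decrease heights, it sends each of the two copies attached to $t$ into a single copy. By the first paragraph, that copy is attached to a node with the same label as $t$, and hence the same height. The first points of the two chains have incomparable images. These have height ${<}\kappa$, since each has a chain of type $\kappa$ above it. So the two target copies are distinct. As $f(t)$ lies below both, it belongs to $\T_y$ and lies at or below the nodes to which they are attached. Comparing heights, $f(t)$ is equal to these nodes, so $\lab(f(t))=\lab(t)$. Applying this to $t=x\rest\alpha$ for all $\alpha$, we get $x\mathrel Ry$ from Lemma~\ref{lem:nf}.
\end{proof}

The first paragraph of this proof and Lemma~\ref{lem:J} also show that $\NS$ Borel reduces to order embeddability between subtrees of $\pre{\leq\omega}\kappa$. So that relation, the subject of the second part of~\cite[Question 8.3]{CMM}, is complete in $L$. We do not know whether its completeness is provable in $\ZFC$.

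For $\kappa>\beth_{\omega_1}$, our results leave exactly one case undecided in $L$.

\begin{question}
Let $T$ be classifiable and deep, and let $\kappa<\kappa(\omega)$ be inaccessible. When is $\emb$ complete? Can it be complete if $\kappa$ is weakly compact?
\end{question}

Finally, Theorems~\ref{thm:IP} and~\ref{thm:indep} show that some unsuperstable theories have a provably complete embeddability relation and others do not.

\begin{question}
Is there a model-theoretic characterization of the unsuperstable theories for which the completeness of $\emb$ is provable in $\ZFC$?
\end{question}

\end{document}
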